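\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bb}{\mathbf{b}}

\title[Packing and spectrality]{A packing criterion for the spectrality of infinite convolutions generated by admissible pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

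\begin{document}

\begin{abstract}
We prove that a sequence of admissible pairs on the line satisfying the remainder bounded condition always generates a spectral measure. This removes the partial concentration condition from a theorem of Miao and Zhao, and it settles the case left open by An, Fu and Lai for digit sets $B_n\subseteq\{0,\dots,N_n-1\}$.

More generally, an infinite convolution of contracting admissible pairs in $\R^d$ is spectral if the upper limit of the largest mass that its rescaled tails give to a unit cube exceeds $1/2$. The constant $1/2$ is optimal. When this upper limit is merely positive, we show that the measure is spectral, and stays so under all changes of finitely many pairs, if and only if every tail is singular to its nonzero integer translates. Examples show that the positivity cannot be omitted, and that our results are beyond the reach of equi-positivity.
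\end{abstract}

\maketitle

\section{Introduction}

\subsection{Spectral measures and admissible pairs}
Write $e_\lambda(x)=e^{-2\pi i\lambda\cdot x}$. A countable set $\Lambda\subseteq\R^d$ is a \emph{spectrum} of a Borel probability measure $\mu$ if $\{e_\lambda:\lambda\in\Lambda\}$ is an orthonormal basis of $L^2(\mu)$, and $\mu$ is \emph{spectral} if it has a spectrum. The subject began with Fuglede's work on Lebesgue measure and tilings \cite{F}. Jorgensen and Pedersen \cite{JP} found the first singular continuous example.

Most known singular examples come from the following finite objects. For a finite set $A$, let $\delta_A$ be the uniform probability measure on $A$. Let $N$ be an expansive integer matrix and let $B\subseteq\Z^d$ be finite with $\#B\ge2$. The pair $(N,B)$ is \emph{admissible} if $\delta_{N^{-1}B}$ has a spectrum in $\Z^d$. The equal-weight self-affine measure of an admissible pair is spectral, by {\L}aba and Wang \cite{LW} for $d=1$ and by Dutkay, Haussermann and Lai \cite{DHL} for all $d$.

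\subsection{Infinite convolutions}
For a sequence $\{(N_n,B_n)\}_{n=1}^\infty$ of admissible pairs, put
\[
\bN_{n,m}=N_m\cdots N_{n+1},\qquad
\mu_n=\delta_{\bN_{0,1}^{-1}B_1}*\cdots*\delta_{\bN_{0,n}^{-1}B_n}.
\]
If $\mu_n$ converges weakly to a probability measure $\mu$, we say that the \emph{infinite convolution} $\mu$ exists. Its rescaled \emph{tails} are
\[
\nu_{>n}=\delta_{\bN_{n,n+1}^{-1}B_{n+1}}*\delta_{\bN_{n,n+2}^{-1}B_{n+2}}*\cdots,\qquad n\ge0,
\]
so that $\nu_{>0}=\mu$. The basic problem goes back to Strichartz \cite{S}.

\begin{question}
\emph{Which sequences of admissible pairs generate a spectral measure?}
\end{question}

The standard tool is equi-positivity \cite{DHL,AFL,LMW,LiW}. A family of probability measures is \emph{equi-positive} if there are $\epsilon_0,\delta_0>0$ with the following property: for each member $\nu$ and each $x\in[0,1)^d$ there is $k\in\Z^d$, with $k=0$ if $x=0$, such that $|\hat\nu(x+y+k)|\ge\epsilon_0$ whenever $|y|<\delta_0$. If $\mu$ exists, $\|\bN_{0,n}^{-1}\|\to0$, and some subsequence of the tails is equi-positive, then $\mu$ has a spectrum in $\Z^d$ \cite[Theorem 1.1]{LiW}.

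Let $d=1$ and $N_n\ge2$. An, Fu and Lai \cite{AFL} treated $B_n\subseteq\{0,\dots,N_n-1\}$. They proved that $\mu$ is spectral unless $\#B_n\to\infty$ and $\nu_{>n}\to\frac12(\delta_0+\delta_1)$. They related this last case to Bourgain's sums of sines and left it open. Liu, Lu and Zhou \cite{LLZ} characterized equi-positivity under the \emph{digit bounded condition} (DBC), which says that $\#B_n$ and $\max_{b\in B_n}|b|/N_n$ are bounded.

Miao and Zhao \cite{MZ} allowed noncompact supports by means of the \emph{remainder bounded condition} (RBC),
\begin{equation}\label{rbc}
\sum_{n=1}^\infty\frac{\#\big(B_n\setminus N_n[0,1)^d\big)}{\#B_n}<\infty ,
\end{equation}
with $d=1$. They proved that $\mu$ is spectral if RBC holds and a subsequence satisfies a \emph{partial concentration condition} (PCC). For a fixed $l\in(0,1)$, PCC asks either that all but a summable proportion of the digits lie in a subinterval of $[0,N_n-1]$ of length less than $lN_n$, or that a fixed positive proportion lie in $[\frac l2N_n,(1-\frac l2)N_n]$. They also proved spectrality when a subsequence satisfies RBC and PCC and the other pairs satisfy DBC. Results in $\R^d$ appear in \cite{LiW,MZ25}. These theorems all rest on equi-positivity, as does the recent paper \cite{MZ26}.

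\section{Main results}\label{sec_main}

Our first theorem shows that PCC is unnecessary. For $d=1$, RBC is its only hypothesis.

\begin{theorem}\label{thm_rbc}
Let $\{(N_n,B_n)\}_{n=1}^\infty$ be admissible pairs in $\R^d$, where each $N_n$ is diagonal with diagonal entries at least $2$. If \eqref{rbc} holds, then $\mu$ exists and has a spectrum in $\Z^d$.
\end{theorem}

In particular the open case of \cite{AFL} has a positive answer.

\begin{corollary}\label{cor_afl}
Every sequence of admissible pairs in $\R$ with $B_n\subseteq\{0,\dots,N_n-1\}$ generates a measure with a spectrum in $\Z$.
\end{corollary}

Theorem \ref{thm_rbc} also removes the assumption in \cite{LiW}, for diagonal matrices, that one pair occurs infinitely often. It is a consequence of a result in which the matrices are general and the digits are not mentioned. Put
\[
\kappa_n=\sup_{x\in\R^d}\nu_{>n}\big(x+[0,1)^d\big).
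\]
We call a sequence of admissible pairs \emph{convergent} if $\mu$ exists and $\|\bN_{0,n}^{-1}\|\to0$. The second requirement is automatic when $d=1$.

\begin{theorem}\label{thm_half}
If a convergent sequence of admissible pairs in $\R^d$ satisfies $\limsup_n\kappa_n>\frac12$, then $\mu$ has a spectrum in $\Z^d$.
\end{theorem}

In every dimension there is a non-spectral $\mu$ with $\kappa_n=\frac12$ for all $n\ge1$; see Example~\ref{ex_half}.

Below this threshold there is an exact criterion. Call a Borel set $F$ a \emph{packing set} if the sets $F+k$, $k\in\Z^d$, are pairwise disjoint. We say that a probability measure $\nu$ \emph{packs} if $\nu\perp\nu*\delta_k$ for all $k\in\Z^d\setminus\{0\}$. Put
\[
\gamma_n=\sup\{\nu_{>n}(F):F\text{ is a packing set}\},
\]
so that $\gamma_n\ge\kappa_n$. A sequence is \emph{stably spectral} if, whenever a finite initial segment is replaced by any finite list of admissible pairs, the resulting infinite convolution is spectral. The segment and the list may be empty. The conditions recalled in the introduction ignore finitely many pairs, so what they really imply is stable spectrality.

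\begin{theorem}\label{thm_main}
For a convergent sequence of admissible pairs in $\R^d$ with $\limsup_n\kappa_n>0$, the following are equivalent.
\begin{enumerate}[(i)]
\item For every $n\ge0$, the tail $\nu_{>n}$ has a spectrum in $\Z^d$.
\item The sequence is stably spectral.
\item For every $n\ge0$, the tail $\nu_{>n}$ packs.
\item $\lim_n\gamma_n>\frac12$.
\end{enumerate}
The implications {\rm(i)}$\Rightarrow${\rm(ii)}$\Rightarrow${\rm(iii)}$\Leftrightarrow${\rm(iv)} hold without the assumption on $\kappa_n$.
\end{theorem}

The assumption $\limsup\kappa_n>0$ holds, for instance, when a subsequence of the tails is tight. It cannot be dropped: Example~\ref{ex_escape} gives a compactly supported, non-spectral $\mu$ all of whose tails pack.

Theorem \ref{thm_main} covers every sequence with an equi-positive subsequence of tails (Remark~\ref{rem_equi}), and it covers more. Example~\ref{ex_equi} gives a measure as in Corollary~\ref{cor_afl}, with $\gcd B_n=1$ for all $n$, that has no such subsequence. This disproves the equivalence of spectrality and equi-positivity proposed in \cite[Section 9]{AFL}.

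Finally, we consider sequences in which only some of the pairs satisfy RBC.

\begin{theorem}\label{thm_sub}
Let $\{(N_n,B_n)\}_{n=1}^\infty$ be admissible pairs in $\R^d$ with $\sup_n\|N_n^{-1}\|<1$. Let $C$ be a translate of $[0,1)^d$, and suppose that $I\subseteq\N$ satisfies
\[
\sum_{n\in I}\frac{\#(B_n\setminus N_nC)}{\#B_n}<\infty,\qquad
\inf_{n\in I}\|N_n^{-1}\|=0,\qquad
\sup_{n\notin I}\max_{b\in B_n}|N_n^{-1}b|<\infty .
\]
Then $\mu$ exists and has a spectrum in $\Z^d$.
\end{theorem}

The case $I=\N$, $C=[-\frac12,\frac12)^d$ is the setting of \cite{MZ25}, with their version of PCC replaced by a condition on the matrices alone. On the line, PCC can be deleted from the second theorem of \cite{MZ} as well.

\begin{corollary}\label{cor_sub}
If a sequence of admissible pairs in $\R$ has a subsequence satisfying RBC, and the other pairs satisfy DBC, then $\mu$ exists and has a spectrum in $\Z$.
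\end{corollary}

We do not answer the Question in full. When the tails do not pack, $\mu$ may still be spectral for particular initial pairs, and we do not determine which. We also have no criterion when $\kappa_n\to0$.

As in \cite{DHL,AFL}, we build a spectrum as an increasing union of spectra of the $\mu_n$, using the freedom to change representatives of residue classes. The new ingredient is an average over all translates of a finite spectrum. It replaces the pointwise lower bounds of equi-positivity by a lower bound for a mean, whose error term is controlled by packing.

Section~\ref{sec_pack} contains the preliminaries and a zero--one law for packing. Theorems \ref{thm_main} and \ref{thm_half} are proved in Section~\ref{sec_spec}. The results on digit sets are deduced in Section~\ref{sec_digit}, and Section~\ref{sec_ex} contains the examples.

\section{Finite spectra and packing measures}\label{sec_pack}

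\subsection{Finite spectra}
Write $\hat\nu(\xi)=\int e_\xi\,d\nu$, $M_B=\hat\delta_B$, and
\[
Q_{\nu,\Lambda}(\xi)=\sum_{\lambda\in\Lambda}|\hat\nu(\xi+\lambda)|^2 .
\]
Call $\Lambda$ \emph{orthogonal} for $\nu$ if the $e_\lambda$, $\lambda\in\Lambda$, are orthogonal in $L^2(\nu)$. In that case $Q_{\nu,\Lambda}(\xi)$ is the squared norm of the projection of $e_{-\xi}$ onto their closed span, so $Q_{\nu,\Lambda}$ is continuous and at most $1$. A countable set $\Lambda$ is a spectrum of $\nu$ if and only if $Q_{\nu,\Lambda}\equiv1$ \cite{JP,LiW}.

Let $N$ be a nonsingular integer matrix, let $B\subseteq\Z^d$, and let $L\subseteq\Z^d$ be a spectrum of $\delta_{N^{-1}B}$. Then the elements of $B$ are distinct modulo $N\Z^d$, and those of $L$ are distinct modulo $N^T\Z^d$. Moreover $L$ remains a spectrum if we translate it or change its elements modulo $N^T\Z^d$. The next lemma is also standard.

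\begin{lemma}\label{lem_glue}
Let $N,B,L$ be as above, and let $\Lambda_\ell\subseteq\Z^d$ be a spectrum of $\nu$ for each $\ell\in L$. Then the disjoint union $\bigcup_{\ell\in L}(\ell+N^T\Lambda_\ell)$ is a spectrum of the image of $\delta_B*\nu$ under $N^{-1}$.
\end{lemma}

\begin{proof}
Put $\xi_\ell=N^{-T}(\xi+\ell)$. As $M_B$ is $\Z^d$-periodic, the function $Q$ of the union equals $\sum_\ell|M_B(\xi_\ell)|^2Q_{\nu,\Lambda_\ell}(\xi_\ell)=\sum_\ell|M_B(\xi_\ell)|^2=1$.
\end{proof}

For $m>n$ put $\bB_{n,m}=\sum_{j=n+1}^m\bN_{j,m}B_j$, where $\bN_{m,m}$ is the identity. This sum is direct. By Lemma~\ref{lem_glue}, the measure
\[
\nu_{n,m}=\delta_{\bN_{n,m}^{-1}\bB_{n,m}}
\]
has a spectrum $\bL_{n,m}\subseteq\Z^d$ containing $0$. Note that $\nu_{0,m}=\mu_m$.

Let $b_1,b_2,\dots$ be independent, with $b_j$ uniform on $B_j$. For sums of independent random vectors, convergence in distribution is equivalent to almost sure convergence \cite{JW}. So if $\mu$ exists, then $X_n=\sum_{j>n}\bN_{n,j}^{-1}b_j$ converges almost surely and has law $\nu_{>n}$. For $m>n$,
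\begin{equation}\label{split}
X_n=\bN_{n,m}^{-1}(\bb_{n,m}+X_m),
\end{equation}
where $\bb_{n,m}=\sum_{j=n+1}^m\bN_{j,m}b_j$ is uniform on $\bB_{n,m}$ and independent of $X_m$. As $m\to\infty$,
\begin{equation}\label{limits}
\bN_{n,m}^{-1}\bb_{n,m}\to X_n\quad\text{and}\quad \bN_{n,m}^{-1}X_m\to0\quad\text{almost surely.}
\end{equation}
For a convergent sequence we also have $\bN_{n,m}^{-1}=\bN_{0,n}\bN_{0,m}^{-1}\to0$.

\subsection{Packing measures}
A measure $\nu$ packs if and only if $\nu(F)=1$ for some packing set $F$. Indeed, if $\nu(E_k)=1$ and $\nu(E_k+k)=0$ for each $k\neq0$, take $F=\bigcap_kE_k\setminus\bigcup_k(E_k+k)$. The converse is clear. We shall use the following observation twice.
\begin{equation}\label{obs}
\parbox{0.82\textwidth}{If $F$ is a packing set and the elements of $A\subseteq\Z^d$ are distinct modulo $N\Z^d$, then $N^{-1}(A+F)$ is a packing set.}
\end{equation}
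To see this, suppose $a+x=a'+x'+Nj$ with $a,a'\in A$, $x,x'\in F$ and $j\in\Z^d$. Then $x=x'$, hence $a=a'$ and $j=0$.

\begin{proposition}\label{prop_01}
Suppose that $\mu$ exists. Then $\gamma_n$ is nonincreasing. If $\lim_n\gamma_n>\frac12$, then every $\nu_{>n}$ packs.
\end{proposition}

\begin{proof}
Fix $n$. For $m>n$ and a packing set $F_m$, the set $G_m=\bN_{n,m}^{-1}(\bB_{n,m}+F_m)$ is a packing set by \eqref{obs}. By \eqref{split}, $X_m\in F_m$ implies $X_n\in G_m$. Hence $\gamma_n\ge\gamma_m$.

Now choose the $F_m$ with $\nu_{>m}(F_m)\to\gamma:=\lim\gamma_m$. We claim that every positive measure $\rho\le\nu_{>n}$ satisfies
\begin{equation}\label{share}
\liminf_{m\to\infty}\rho(G_m)\ge\gamma\,\rho(\R^d).
\end{equation}
Let $h=d\rho/d\nu_{>n}$ and $h_m=\E[h(X_n)\mid b_1,\dots,b_m]$. Then $h_m\to h(X_n)$ in $L^1$, and $h_m$ is independent of $X_m$. Therefore
\[
\rho(G_m)\ge\E\big[h(X_n)1_{F_m}(X_m)\big]
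=\E\big[h_m1_{F_m}(X_m)\big]+o(1)
=\rho(\R^d)\,\nu_{>m}(F_m)+o(1),
\]
which proves \eqref{share}.

If $\nu_{>n}$ does not pack, then $\rho=\nu_{>n}\wedge(\nu_{>n}*\delta_k)$ is nonzero for some $k\ne0$. Both $\rho$ and $\rho*\delta_{-k}$ are at most $\nu_{>n}$. Since $\rho(G_m)+\rho(G_m+k)\le\rho(\R^d)$, applying \eqref{share} to both measures gives $2\gamma\le1$.
\end{proof}

The necessity of packing comes from the next lemma. Its first part is a known selection argument; see \cite{DL}, and \cite{Z} for a recent general treatment.

\begin{lemma}\label{lem_two}
Let $k\ne0$, and let $\Lambda$ be a spectrum of $\sigma=\delta_{\{0,k\}}*\nu$. For $\theta\in[0,1)$ put $\Lambda_\theta=\{\lambda\in\Lambda:k\cdot\lambda\in\theta+\Z\}$. Select one of $\Lambda_\theta$ and $\Lambda_{\theta+1/2}$ for each $\theta\in[0,\frac12)$. Then the union of the selected sets is a spectrum of $\nu$. Moreover, $\Lambda_\theta$ is empty if and only if $\Lambda_{\theta+1/2}$ is, and $\nu\perp\nu*\delta_k$.
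\end{lemma}

\begin{proof}
We have $|\hat\sigma(\xi)|=|\cos(\pi k\cdot\xi)\,\hat\nu(\xi)|$, so every such union is orthogonal for $\nu$. With $q_\theta=Q_{\nu,\Lambda_\theta}(\xi)$, it follows that
\[
1=\sum_{\theta\in[0,1/2)}\Big(q_\theta\cos^2\pi(k\cdot\xi+\theta)+q_{\theta+1/2}\sin^2\pi(k\cdot\xi+\theta)\Big)
\le\sum_{\theta\in[0,1/2)}\max(q_\theta,q_{\theta+1/2})\le1 .
\]
Only countably many $\theta$ contribute. For $\xi$ outside countably many hyperplanes, none of the corresponding sines and cosines vanishes, and so $q_\theta=q_{\theta+1/2}$ for all $\theta$. Thus each union has $Q=1$ on a dense set and is a spectrum of $\nu$.

Let $V_\theta$ be the closed span of $\{e_\lambda:\lambda\in\Lambda_\theta\}$ in $L^2(\nu)$. Changing one selection shows that $V_\theta=V_{\theta+1/2}$, which gives the statement about empty sets. Also $L^2(\nu)=\bigoplus_{\theta<1/2}V_\theta$.

The map $f\mapsto2^{-1/2}(f,f(\cdot+k))$ is an isometry from $L^2(\sigma)$ into $L^2(\nu)\oplus L^2(\nu)$. Its range contains both $(v,e^{-2\pi i\theta}v)$ and $(v,-e^{-2\pi i\theta}v)$ for all $v\in V_\theta$, so it is onto. Hence some Borel function equals $1$ almost everywhere for $\nu$ and $0$ almost everywhere for $\nu*\delta_k$.
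\end{proof}

\section{Spectrality of infinite convolutions with packing tails}\label{sec_spec}

Throughout this section the sequence is convergent. We use the functions
\[
\Delta(x)=\prod_{s=1}^d\max(1-|x_s|,0),\qquad
w(y)=\hat\Delta(y)=\prod_{s=1}^d\Big(\frac{\sin\pi y_s}{\pi y_s}\Big)^2 .
\]
Both are nonnegative and even, and $\sum_{k\in\Z^d}\Delta(x+k)=\sum_{k\in\Z^d}w(y+k)=1$.

The following proposition is the key estimate.

\begin{proposition}\label{prop_key}
Suppose that $\kappa=\limsup_m\kappa_m>0$, and put $c=\frac12\,4^{-d}\kappa^2$. If $\nu_{>n}$ packs, then there is $m>n$ such that, for every $\xi\in\R^d$, some spectrum $L\subseteq\Z^d$ of $\nu_{n,m}$ satisfies
\[
Q_{\nu_{>n},L}(\xi)\ge c .
\]
\end{proposition}

\begin{proof}
For $m>n$ abbreviate $N=\bN_{n,m}$, $B=\bB_{n,m}$, $\bb=\bb_{n,m}$ and $D=|\det N|$.

\smallskip
\emph{Step 1: a random spectrum.} Choose $r$ uniformly from a complete residue system of $\Z^d$ modulo $N^T\Z^d$. Given $r$, choose $t_\ell\in\Z^d$ for each $\ell\in\bL_{n,m}$, with
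\[
\PP(t_\ell=t\mid r)=w\big(N^{-T}(\xi+\ell+r)+t\big).
\]
Then $L=\{\ell+r+N^Tt_\ell:\ell\in\bL_{n,m}\}$ is always a spectrum of $\nu_{n,m}$. For fixed $\ell$, each $k\in\Z^d$ has exactly one representation $k=\ell+r+N^Tt$. Hence
\begin{equation}\label{mean}
\E\,Q_{\nu_{>n},L}(\xi)=\frac{\#B}{D}\sum_{k\in\Z^d}w\big(N^{-T}(\xi+k)\big)\,|\hat\nu_{>n}(\xi+k)|^2 .
\end{equation}
It suffices to find $m$, independent of $\xi$, for which this mean is at least $c$.

\smallskip
\emph{Step 2: Poisson summation.} The function $\sum_{j\in\Z^d}\Delta(N(z-j))e^{2\pi i\xi\cdot(z-j)}$ is continuous and $\Z^d$-periodic in $z$. Its Fourier coefficient at $-k$ is $D^{-1}w(N^{-T}(\xi+k))$, and these numbers are summable. Thus, for every $z$,
\begin{equation}\label{poisson}
\frac1D\sum_{k\in\Z^d}w\big(N^{-T}(\xi+k)\big)e^{-2\pi i(\xi+k)\cdot z}
=\sum_{j\in\Z^d}e^{-2\pi i\xi\cdot j}\Delta\big(N(z-j)\big).
\end{equation}
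Let primes refer to an independent copy of the digits, and put $Z_j=X_j-X_j'$. Then $|\hat\nu_{>n}(\eta)|^2=\E e^{-2\pi i\eta\cdot Z_n}$ and $NZ_n=\bb-\bb'+Z_m$.

Let $K$ be a random rounding of $Z_m$ to $\Z^d$, independent of $(\bb,\bb')$, with $\PP(K=k\mid Z_m)=\Delta(Z_m-k)$. Then $|K-Z_m|_\infty\le1$ and
\[
\#B\cdot\E\Delta\big(N(Z_n-j)\big)
=\frac1{\#B}\sum_{b,b'\in B}\PP(K=b'-b+Nj)
=\PP(\bb+K\in B+Nj).
\]
Putting $z=Z_n$ in \eqref{poisson} and taking expectations, we rewrite \eqref{mean} as
\[
\E\,Q_{\nu_{>n},L}(\xi)=\sum_{j\in\Z^d}e^{-2\pi i\xi\cdot j}\,\PP(\bb+K\in B+Nj).
\]
The sets $B+Nj$ are pairwise disjoint. Therefore
\begin{equation}\label{lower}
\E\,Q_{\nu_{>n},L}(\xi)\ge\PP(K=0)-\eta_m,\qquad
\eta_m:=\PP\big(\bb+K\in B+N(\Z^d\setminus\{0\})\big).
\end{equation}
The right side does not depend on $\xi$.

\smallskip
\emph{Step 3: the main term.} Divide a unit cube into $2^d$ cubes of side $\frac12$. The Cauchy--Schwarz inequality gives $\PP(|Z_m|_\infty\le\frac12)\ge2^{-d}\kappa_m^2$. Since $\Delta\ge2^{-d}$ on $[-\frac12,\frac12]^d$,
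\begin{equation}\label{mainterm}
\PP(K=0)=\E\Delta(Z_m)\ge4^{-d}\kappa_m^2 .
\end{equation}

\emph{Step 4: the error term.} We show that $\eta_m\to0$. Let $\epsilon>0$. As $\nu_{>n}$ packs, there is a compact packing set $F$ with $\nu_{>n}(F)>1-\epsilon$. The compact set $F-F$ misses $\Z^d\setminus\{0\}$, so the distance between these two sets exceeds $3\delta$ for some $\delta>0$.

Call $b\in B$ \emph{good} if $\operatorname{dist}(N^{-1}b,F)<\delta$. By \eqref{limits} and $N^{-1}\to0$, for all large $m$ we have
\[
\PP(\bb\text{ is not good})<\epsilon,\qquad \PP(|N^{-1}K|\ge\delta)<\epsilon .
\]
Fix $k\in\Z^d$ with $|N^{-1}k|<\delta$. Suppose that $b+k=b'+Nj$ with $b,b'\in B$ and $j\ne0$. Then $b$ and $b'$ cannot both be good, for otherwise $j$ would lie within $3\delta$ of $F-F$. Each $b'$ arises from at most one $b$, because the elements of $B$ are distinct modulo $N\Z^d$. So at most $2\epsilon\#B$ digits $b$ satisfy such a relation. As $K$ is independent of $\bb$, we get $\eta_m\le3\epsilon$ for all large $m$.

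By \eqref{lower} and \eqref{mainterm}, it now suffices to take $m$ large with $\kappa_m$ close to $\kappa$.
\end{proof}

The spectrum just found depends on $\xi$. The next proposition lets us improve $Q$ at one point at a time while keeping all frequencies already chosen.

\begin{proposition}\label{prop_step}
Suppose that $\limsup_m\kappa_m>0$ and that every tail packs. Let $c$ be as in Proposition~\ref{prop_key}. Let $\Lambda\subseteq\Z^d$ be a spectrum of $\mu_p$, and let $\xi\in\R^d$. Then there are $m>p$ and a spectrum $\Lambda^*\subseteq\Z^d$ of $\mu_m$ such that $\Lambda\subseteq\Lambda^*$ and
\[
1-Q_{\mu,\Lambda^*}(\xi)\le\Big(1-\frac c2\Big)\big(1-Q_{\mu,\Lambda}(\xi)\big).
\]
\end{proposition}

\begin{proof}
Put $q=Q_{\mu,\Lambda}(\xi)\le1$. For $n>p$, the set $\Lambda'=\Lambda+\bN_{0,p}^T\bL_{p,n}$ contains $\Lambda$ and is a spectrum of $\mu_n$. Since $\Lambda$ is finite, $Q_{\mu_n,\Lambda}(\xi)\to q$ as $n\to\infty$. We may therefore fix $n$ such that
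\begin{equation}\label{free}
\sum_{\lambda\in\Lambda'\setminus\Lambda}|\hat\mu_n(\xi+\lambda)|^2=1-Q_{\mu_n,\Lambda}(\xi)\ge\frac{1-q}2 .
\end{equation}

Let $m>n$ be given by Proposition~\ref{prop_key}. For $\lambda\in\Lambda'\setminus\Lambda$, put $\xi_\lambda=\bN_{0,n}^{-T}(\xi+\lambda)$ and choose a spectrum $L_\lambda\subseteq\Z^d$ of $\nu_{n,m}$ with $Q_{\nu_{>n},L_\lambda}(\xi_\lambda)\ge c$. For $\lambda\in\Lambda$, put $L_\lambda=\bL_{n,m}$. By Lemma~\ref{lem_glue},
\[
\Lambda^*=\bigcup_{\lambda\in\Lambda'}\big(\lambda+\bN_{0,n}^TL_\lambda\big)
\]
is a spectrum of $\mu_m$. It contains $\Lambda$ because $0\in\bL_{n,m}$.

For $\ell\in\Z^d$ we have $\hat\mu(\xi+\lambda+\bN_{0,n}^T\ell)=\hat\mu_n(\xi+\lambda)\,\hat\nu_{>n}(\xi_\lambda+\ell)$. Hence, by \eqref{free},
\[
Q_{\mu,\Lambda^*}(\xi)\ge q+\sum_{\lambda\in\Lambda'\setminus\Lambda}|\hat\mu_n(\xi+\lambda)|^2\,Q_{\nu_{>n},L_\lambda}(\xi_\lambda)\ge q+\frac c2(1-q).\qedhere
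\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The implication (i)$\Rightarrow$(ii) follows from Lemma~\ref{lem_glue}. If (iii) holds, then $\gamma_n=1$ for all $n$, so (iv) holds. Proposition~\ref{prop_01} gives (iv)$\Rightarrow$(iii).

Assume (ii), and let $n\ge0$ and $k\in\Z^d\setminus\{0\}$. Let $g$ be the greatest common divisor of the entries of $k$, and choose $\ell\in\Z^d$ with $k\cdot\ell=g$. The pair $(2g\,\mathrm{Id},\{0,k\})$ is admissible, with spectrum $\{0,\ell\}$. Replacing the first $n$ pairs by this one produces a dilate of $\delta_{\{0,k\}}*\nu_{>n}$, which is therefore spectral. Lemma~\ref{lem_two} gives $\nu_{>n}\perp\nu_{>n}*\delta_k$. This proves (iii).

Finally, assume (iii) and $\limsup\kappa_m>0$. Shifting the sequence preserves these hypotheses and convergence, so it suffices to prove (i) for $n=0$. Let $\xi_1,\xi_2,\dots$ list each point of $\mathbb Q^d$ infinitely often. Start with $\Lambda_0=\bL_{0,1}$, and obtain $\Lambda_j$ by applying Proposition~\ref{prop_step} to $\Lambda_{j-1}$ and $\xi_j$.

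Each $\Lambda_j$ is a spectrum of some $\mu_m$, so it is orthogonal for $\mu$. Thus the increasing union $\Lambda=\bigcup_j\Lambda_j\subseteq\Z^d$ is orthogonal for $\mu$. For $\xi\in\mathbb Q^d$, the sequence $1-Q_{\mu,\Lambda_j}(\xi)$ is nonincreasing, and it shrinks by a factor of at most $1-c/2$ infinitely often. So $Q_{\mu,\Lambda}=1$ on $\mathbb Q^d$, and by continuity everywhere. Hence $\Lambda$ is a spectrum of $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_half}]
We have $\lim\gamma_n\ge\limsup\kappa_n>\frac12$, so Theorem~\ref{thm_main} applies.
\end{proof}

\begin{remark}\label{rem_equi}
Suppose that a subsequence of the tails is equi-positive. Along it, $|\hat\nu_{>m}|\ge\epsilon_0$ on a fixed ball about $0$. Since
\[
\int w\,|\hat\nu_{>m}|^2=\E\Delta(Z_m)\le\PP(|Z_m|_\infty<1)\le2^d\kappa_m,
\]
we get $\limsup\kappa_m>0$. Condition (i) holds by \cite[Theorem 1.1]{LiW} applied to each tail. So all such sequences satisfy the hypothesis and the four conditions of Theorem~\ref{thm_main}.
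\end{remark}

\section{Spectral measures under remainder bounded conditions}\label{sec_digit}

\begin{proof}[Proof of Theorem \ref{thm_rbc}]
By \eqref{rbc} and the Borel--Cantelli lemma, almost surely $b_j\in N_j[0,1)^d$ for all large $j$. So the series defining $X_n$ converge, $\mu$ exists, and almost surely $X_n\in[0,1]^d$ for all large $n$. Also $\|\bN_{0,n}^{-1}\|\le2^{-n}$.

For $1\le s\le d$, consider the event that the $s$th coordinate of $b_j$ equals $(N_j)_{ss}-1$ for all large $j$. By Kolmogorov's zero--one law it has probability $0$ or $1$. In the first case, the $s$th coordinate of $X_n$ almost surely lies in $[0,1)$ for all large $n$. In the second, it almost surely equals $1$ for all large $n$. Thus there is a fixed translate $C$ of $[0,1)^d$ with $\PP(X_n\in C)\to1$. Hence $\kappa_n\to1$, and Theorem~\ref{thm_half} applies.
\end{proof}

Corollary~\ref{cor_afl} is a special case. For Theorem~\ref{thm_sub} we need to count carries. Given $(N,B)$ and $k\in\Z^d$, say that $b\in B$ \emph{carries} if $b+k\in B+N(\Z^d\setminus\{0\})$.

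\begin{lemma}\label{lem_carry}
Let $(N,B)$ be admissible, let $C$ be a translate of $[0,1)^d$, and suppose that $|N^{-1}k|_\infty\le1/(d+1)$. Then the set $B^\circ$ of digits that do not carry satisfies
\[
\#B^\circ\ge\frac{\#B}{d+2}-\#(B\setminus NC).
\]
\end{lemma}

\begin{proof}
If $b$ carries, let $\tau b$ be the digit congruent to $b+k$ modulo $N\Z^d$. The map $\tau$ is injective. Put $S=B^\circ\cup(B\setminus NC)$. It suffices to show that each digit reaches $S$ after at most $d+1$ applications of $\tau$, since this gives $\#B\le(d+2)\#S$.

Suppose that $b$ does not, and put $u=N^{-1}k$. The points $x_i=N^{-1}\tau^ib$, $0\le i\le d+1$, lie in $C$, and
\[
j_i=x_i-x_{i+1}+u\in\Z^d\setminus\{0\},\qquad 0\le i\le d .
\]
Fix a coordinate $s$. The $s$th coordinates of $j_0,\dots,j_d$ are all nonnegative if $u_s\ge0$, and all nonpositive if $u_s\le0$. Their sum has absolute value less than $1+(d+1)|u_s|\le2$, so at most one of them is nonzero. Hence at most $d$ of the vectors $j_0,\dots,j_d$ are nonzero, a contradiction.
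\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_sub}]
By the Borel--Cantelli lemma there is a constant $A$ such that, almost surely, $|N_j^{-1}b_j|\le A$ for all large $j$. Since $\sup\|N_j^{-1}\|<1$, the sequence is convergent, and there is an integer $H\ge1$ with $\nu_{>m}([-H,H]^d)\to1$. In particular $\limsup\kappa_m>0$. By Theorem~\ref{thm_main} it remains to rule out $\lim\gamma_m\le\frac12$.

Suppose that this inequality holds, and let $m\to\infty$ in $I$ with $\|N_m^{-1}\|\to0$. Choose a packing set $F\subseteq[-H,H]^d$, depending on $m$, with $\nu_{>m}(F)\ge\gamma_m-o(1)$. After adjoining $[0,1)^d\setminus(F+\Z^d)$, we may assume that $F+\Z^d=\R^d$.

The set $[-H,H]^d\setminus F$ has $\nu_{>m}$-measure at least $\frac12-o(1)$, and it is covered by the sets $F+k$ with $0<|k|_\infty\le2H$. So for large $m$ one of these $k$ satisfies
\[
\nu_{>m}(F+k)\ge a:=\tfrac13(4H+1)^{-d}.
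\]
Let $B_m^\circ$ be the set of digits that do not carry for this $k$. The elements of $B_m\cup(B_m^\circ+k)$ are distinct modulo $N_m\Z^d$. By \eqref{obs},
\[
G=N_m^{-1}\Big(\big(B_m\cup(B_m^\circ+k)\big)+F\Big)
\]
is a packing set. The point $X_{m-1}=N_m^{-1}(b_m+X_m)$ lies in $G$ on each of the disjoint events $\{X_m\in F\}$ and $\{b_m\in B_m^\circ,\ X_m\in F+k\}$. Lemma~\ref{lem_carry} therefore gives
\[
\gamma_{m-1}\ge\gamma_m+\frac a{d+2}-o(1).
\]
This contradicts the convergence of $\gamma_m$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_sub}]
Let $I$ be the set of indices of the subsequence. If $\{N_n:n\in I\}$ is unbounded, apply Theorem~\ref{thm_sub} with $C=[0,1)$.

The bounded case is known, and we repeat the argument of \cite{MZ}. Here RBC forces $B_n\subseteq\{0,\dots,N_n-1\}$ for all large $n\in I$. So the whole sequence satisfies DBC, and $\mu$ exists. By the theorem of Liu, Lu and Zhou \cite{LLZ}, in the form stated in \cite[Theorem 3.4]{MZ}, DBC yields an equi-positive subsequence of tails provided that either $\#B_n<N_n$ infinitely often, or $\gcd\bigcup_{n>p}(B_n-B_n)=1$ for all $p$. If the first alternative fails, then $B_n=\{0,\dots,N_n-1\}$ for all large $n\in I$, and the second holds. So $\mu$ has a spectrum in $\Z$.
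\end{proof}

\section{Examples}\label{sec_ex}

We begin with the optimality of the constant in Theorem~\ref{thm_half}. The example is a variant of \cite[Example 9.2]{AFL}.

\begin{example}\label{ex_half}
Let $k=(1,0,\dots,0)$ and $(N_1,B_1)=(2\,\mathrm{Id},\{0,k\})$. For $n\ge2$ let
\[
N_n=\operatorname{diag}(3,2,\dots,2),\qquad B_n=\{0,2,4\}\times\{0,1\}^{d-1}.
\]
This pair is admissible, since $B_n$ is a complete residue system modulo $N_n\Z^d$. For $n\ge1$, the tail $\nu_{>n}$ is normalized Lebesgue measure on $[0,2]\times[0,1]^{d-1}$, so $\kappa_n=\frac12$. The measure $\mu$ is a dilate of $\delta_{\{0,k\}}*\nu_{>1}$, and $\nu_{>1}$ is not singular to $\nu_{>1}*\delta_k$. By Lemma~\ref{lem_two}, $\mu$ is not spectral.
\end{example}

An, Fu and Lai \cite{AFL} used small sums of sines to produce tails without equi-positivity, leaving open whether admissible pairs can do so. The next example adapts their idea to admissible pairs.

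\begin{example}\label{ex_equi}
We claim that for each $\epsilon>0$ there is an admissible pair $(N,B)$ with $\{0,1\}\subseteq B\subseteq\{0,\dots,N-1\}$ and
\begin{equation}\label{small}
\sup_{k\in\Z}\Big|M_B\Big(\frac{k+1/2}N\Big)\Big|\le3\epsilon .
\end{equation}

The sums $\sum_{s=1}^S s^{-1}\sin sx$ are bounded in modulus by an absolute constant $C_0$. Choose $S$ with $h=\sum_{s=1}^Ss^{-1}\ge C_0/\epsilon$. Put $G=2S+1$ and $N=MG$, where $M$ is large. Let $r_0,\dots,r_{M-1}$ be independent, with
\[
\PP(r_j=s)=\PP(r_j=G-s)=\frac1{2sh},\qquad 1\le s\le S,
\]
and let $B=\{j+Mr_j:0\le j<M\}$. This is a complete residue system modulo $M$, so $(N,B)$ is admissible with spectrum $G\{0,\dots,M-1\}$.

For $y=(k+\frac12)/N$ we have $e^{-2\pi iMGy}=-1$, and hence
\[
\big|\E e^{-2\pi iMr_jy}\big|=\frac1h\Big|\sum_{s=1}^S\frac{\sin2\pi sMy}s\Big|\le\epsilon .
\]
Thus $|\E M_B(y)|\le\epsilon$. By Hoeffding's inequality, $|M_B(y)|>2\epsilon$ has probability at most $4e^{-M\epsilon^2/4}$. There are only $MG$ values of $y$ modulo $1$, so for large $M$ some outcome has $|M_B(y)|\le2\epsilon$ for all of them. Resetting $r_0=r_1=0$ changes $M_B$ by at most $4/M\le\epsilon$ and preserves admissibility. This proves \eqref{small}.

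Now let $(N_n,B_n)$ be such a pair with $\epsilon=1/n$. Then
\[
\sup_{k\in\Z}|\hat\nu_{>n-1}(k+\tfrac12)|\le3/n,
\]
so no subsequence of the tails is equi-positive. Nevertheless $\mu$ is spectral by Corollary~\ref{cor_afl}. It is supported in $[0,1]$, and $\gcd B_n=1$ for all $n$.
\end{example}

Our last example shows that packing does not imply spectrality without the assumption $\limsup\kappa_n>0$, even on the line and with compact support.

\begin{example}\label{ex_escape}
Put $r_1=1$, and choose even positive integers $r_2,r_3,\dots$ successively so that
\begin{equation}\label{choice}
\cos^{r_n}\big(\pi2^{-r_{n-1}}/6\big)\le2^{-n}.
\end{equation}
Let $(N_1,B_1)=(2,\{0,1\})$. For $n\ge2$, let $c_n=r_{n+1}+3$, which is odd, and let $N_n\ge2^{r_n}c_n$ be a power of $2$. Put
\[
B_n=\sum_{i=0}^{r_n-1}\{0,\,2^ic_n+N_n\}=\{jc_n+s(j)N_n:0\le j<2^{r_n}\},
\]
where $s(j)$ is the sum of the binary digits of $j$. As $B_n$ is a complete residue system modulo $2^{r_n}$, the pair $(N_n,B_n)$ is admissible.

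\smallskip
\emph{Every tail packs.} We have $\max B_j/N_j\le r_j+1$ for $j\ge2$, and $N_{j-1}\ge2(r_j+1)$ for $j\ge3$. It follows that $0\le X_n\le r_{n+1}+2$ for $n\ge1$. So $\mu$ exists and has compact support, and $X_n\in[0,c_n)$ for $n\ge2$. Hence, for $n\ge2$, the tail $\nu_{>n-1}$ is carried by the packing set
\[
\bigcup_{0\le j<2^{r_n}}\Big(s(j)+N_n^{-1}\big[jc_n,(j+1)c_n\big)\Big).
\]
By Proposition~\ref{prop_01}, $\nu_{>0}$ packs as well.

\smallskip
\emph{Reduction to integer spectra.} Put $\nu=\nu_{>1}$, $P_1=1$ and $P_n=N_2\cdots N_n$. Then $\hat\nu(\xi)=\prod_{n\ge2}M_{B_n}(\xi/P_n)$, and $\hat\nu$ vanishes only where a factor does. Let $v$ be the $2$-adic valuation. Since $v(2^ic_n+N_n)=i$, every zero $\xi$ of the $n$th factor is rational and satisfies
\begin{equation}\label{val}
0\le v(P_n)-r_n\le v(\xi)<v(P_n).
\end{equation}

Suppose that $\mu$ is spectral. Then its dilate $\delta_{\{0,1\}}*\nu$ has a spectrum $\Lambda$ containing $0$. In the notation of Lemma~\ref{lem_two}, there is some $\lambda'\in\Lambda_{1/2}$, and $v(\lambda')=-1$. If $\lambda\in\Lambda\setminus(\Lambda_0\cup\Lambda_{1/2})$, then $\lambda$ and $\lambda-\lambda'$ are both zeros of $\hat\nu$, so \eqref{val} gives $v(\lambda')\ge0$, which is false. Thus $\Lambda=\Lambda_0\cup\Lambda_{1/2}$, and by Lemma~\ref{lem_two} the set $\Lambda_0\subseteq\Z$ is a spectrum of $\nu$.

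\smallskip
\emph{The set $\Lambda_0$ is not complete.} Write $\langle x\rangle$ for the distance from $x$ to $\Z$, and put $y_n(\lambda)=(\lambda+\frac12)/P_n$. For $\lambda\in\Lambda_0$, the inequality $\langle y_n(\lambda)\rangle<2^{-r_n-1}$ fails for $n=1$. It holds for large $n$, since $2^{-r_n}P_n\ge P_{n-1}\to\infty$. Let $\Gamma_n$ be the set of $\lambda\in\Lambda_0$ for which it first holds at $n$, so that $\Lambda_0=\bigcup_{n\ge2}\Gamma_n$.

If $\lambda,\lambda''\in\Gamma_n$, then $\langle(\lambda-\lambda'')/P_n\rangle<2^{-r_n}$. By \eqref{val}, an integer zero $\xi$ of the $n$th factor has $\xi/P_n\in2^{-r_n}\Z\setminus\Z$. So $\lambda-\lambda''$ is not such a zero. Consequently $\Gamma_n$ is orthogonal for the measure obtained from $\nu$ by deleting its $n$th convolution factor. Bessel's inequality for that measure yields
\[
Q_{\nu,\Gamma_n}(\tfrac12)\le\sup_{\lambda\in\Gamma_n}|M_{B_n}(y_n(\lambda))|^2 .
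\]

For $\lambda\in\Gamma_n$, put $u_i=2^ic_ny_n(\lambda)+y_{n-1}(\lambda)$. Then
\[
|M_{B_n}(y_n(\lambda))|^2=\prod_{i=0}^{r_n-1}\cos^2\pi u_i .
\]
We have $2u_i-u_{i+1}=y_{n-1}(\lambda)$ and $\langle y_{n-1}(\lambda)\rangle\ge2^{-r_{n-1}-1}$. So at least one of $\langle u_i\rangle$ and $\langle u_{i+1}\rangle$ is at least $2^{-r_{n-1}}/6$. Grouping the factors in pairs and using \eqref{choice}, we obtain $Q_{\nu,\Gamma_n}(\frac12)\le2^{-n}$. Summing over $n\ge2$ gives $Q_{\nu,\Lambda_0}(\frac12)\le\frac12$, a contradiction. Hence $\mu$ is not spectral.
\end{example}

\end{document}
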